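\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tH}{\tilde H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
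\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Separating points of the hyperk\"ahler implosion]
{Separating points of the universal hyperk\"ahler implosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Dancer, Kirwan and Swann defined a map $\sigma$ from the universal
  hyperk\"ahler implosion $Q$ for $\SU(n)$ to the sections of a vector
  bundle over $\PP^1$. They stated that $\sigma$ is injective and that
  the induced map on the twistor space is generically injective. We
  show that the first statement is false for every $n\geqslant3$. We
  determine the fibres of $\sigma$, and prove that it becomes injective
  when explicit further components are added; the number of torus
  weights in the target is then the least possible. The second
  statement is true, and we prove it as stated. Linear algebra and one
  trace identity take the place of the stratification theory of~$Q$.
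\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Guillemin, Jeffrey and Sjamaar \cite{GJS} embedded the universal
symplectic implosion for $K=\SU(n)$ in the sum of the fundamental
representations $\wedge^j\C^n$. Its hyperk\"ahler counterpart $Q$ was
constructed from quivers by Dancer, Kirwan and Swann \cite{DKS1}, and
carries an action of $K\times T\times\SU(2)$, where $T$ is a maximal
torus of $K$. Our purpose is to give a short proof of an embedding
theorem for~$Q$.

In \cite{DKS3} the same authors defined an equivariant map
$\sigma\colon Q\to\cR$, where $\cR$ is the space of sections of a vector
bundle over $\PP^1$. It consists of the moment maps for $K$ and $T$,
together with one section for each fundamental representation.
Evaluating the sections gives a holomorphic map $\tilde\sigma$ on the
twistor space $\cZ_Q$. The main results of \cite{DKS3}, Theorems 4.11
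and 4.13, assert that $\sigma$ is injective and that $\tilde\sigma$ is
injective on a dense Zariski-open set.

\emph{The first assertion cannot be proved as stated, because it is
false for every $n\geqslant3$.} Example~\ref{ex:counter} exhibits a
circle on which $\sigma$ is constant when $n=3$, and
Proposition~\ref{prop:sharp} covers all $n\geqslant3$. We prove a sharp
replacement. Each fibre of $\sigma$ is a torus, which we compute from
the $T$-stabiliser of any of its points. The components of $\sigma$ in
the fundamental representations belong to a family indexed by the
subsets of $\{1,\dots,n\}$, in which they correspond to the subsets
$\{1,\dots,j\}$. Using all proper subsets containing $1$ gives an
equivariant map $\hat\sigma$ which is injective on the whole of $Q$, and
no representation with fewer non-trivial $T$-weights admits such a map.
The assertion about $\tilde\sigma$ is proved without change.

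The argument in \cite{DKS3} rests on the stratifications of
\cite{DKS1,DKS2} and on a structure theorem for the strata, involving
Jordan forms of quivers, Jacobson--Morozov parabolics and hypertoric
varieties. None of this is needed here. We take a composition series of
a quiver, split it with a trace identity, and inspect the summands. The
only outside result used is the Kempf--Ness description of $Q$, which
underlies the algebraic structure of $\cZ_Q$ and enters only for
$\tilde\sigma$.

Several of the ideas are known. The decomposition of quivers which we
obtain is a form of the one in \cite{DKS1}, which extends work of Kraft
and Procesi \cite{KP} and of Kobak and Swann \cite{KS}. Reaching it
through simple representations is standard in the theory of quiver
varieties \cite{CB}, and the trace argument is King's \cite{King}, after
Kempf and Ness \cite{KN}. The open set used for $\tilde\sigma$ is, in
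each fibre, the cotangent bundle of $\SL(n,\C)/N$, with $N$ maximal
unipotent; by \cite[Theorem~7.18]{DKS1} its affine completion is $Q$.
The idea of using whole Weyl orbits of fundamental weights comes from
Ginzburg and Riche \cite{GR}, who showed that the functions on this
cotangent bundle are generated by the moment maps and the
Gelfand--Graev translates of the fundamental representations. Together
these two theorems already embed $Q$ in a larger representation, made
explicit for $n=3$ by Jia \cite{Jia}. Our proof needs neither theorem,
nor the Gelfand--Graev action. For the implosion of a general compact
semisimple group, which we do not consider, see Crooks and Mayrand
\cite{CM}.

We set up notation in \S\ref{sec:quivers}. In \S\ref{sec:maps} we define
the maps, give the counterexample and state the theorems. Quivers are
decomposed in \S\ref{sec:split}, and the theorems are proved in
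\S\ref{sec:proofs}. In \S\ref{sec:sharp} we show that the enlargement of
$\cR$ is necessary, and look at the cases $n=2$ and $n=3$.

\section{Quivers and the implosion}
\label{sec:quivers}

We begin with the construction of $Q$ from \cite{DKS1}. Fix
$n\geqslant2$. A \emph{quiver} $q=(\alpha,\beta)$ consists of
finite-dimensional complex vector spaces $V_0=0,V_1,\dots,V_n$ and
linear maps
\[
  \alpha_k\colon V_k\to V_{k+1},\qquad \beta_k\colon V_{k+1}\to V_k
  \qquad(0\leqslant k<n).
\]
A subquiver is a family of subspaces preserved by these maps. Let $M$
be the space of quivers with $V_k=\C^k$. An element
$g\in\prod_{k=1}^n\GL(k,\C)$ acts on $M$ by
$\alpha_k\mapsto g_{k+1}\alpha_kg_k^{-1}$ and
$\beta_k\mapsto g_k\beta_kg_{k+1}^{-1}$. The groups
$\tH=\prod_{k<n}\Un(k)$ and $H=\prod_{k<n}\SU(k)$, and their
complexifications, act with $g_n=1$, while $K$ acts through $g_n$.

The moment map equations for $H$ ask that, for $1\leqslant k<n$,
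\begin{align}
  \alpha_{k-1}\beta_{k-1}-\beta_k\alpha_k&=\lambda_k^\C I,
  \label{eq:complex}\\
  \alpha_{k-1}\alpha_{k-1}^*-\beta_{k-1}^*\beta_{k-1}
  +\beta_k\beta_k^*-\alpha_k^*\alpha_k&=\lambda_k^\R I
  \label{eq:real}
\end{align}
for some scalars $\lambda_k^\C$ and $\lambda_k^\R$. Write
$\mu_\C^{-1}(0)\subset M$ for the solutions of \eqref{eq:complex}, and
$\mu^{-1}(0)$ for the solutions of both equations. The \emph{universal
hyperk\"ahler implosion} is $Q=\mu^{-1}(0)/H$. We use the same letter
for a quiver and for its class in $Q$.

The formula
\begin{equation}\label{eq:torus}
  t_k=\det g_{k-1}/\det g_k\qquad(1\leqslant k\leqslant n),
\end{equation}
with $\det g_0=1$, identifies $\tH/H$ with
$T=\{t\in(S^1)^n:t_1\cdots t_n=1\}$, which therefore acts on $Q$. For
$S\subset\{1,\dots,n\}$ put $\chi_S(t)=\prod_{k\in S}t_k$.

For $(u,v)\in\C^2$ let
\[
  q(u,v)=(u\alpha+v\beta^*,\ u\beta-v\alpha^*).
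\]
Expanding shows that $q\in\mu^{-1}(0)$ if and only if
$q(u,v)\in\mu_\C^{-1}(0)$ for all $(u,v)$, and that then
\begin{equation}\label{eq:pencil}
  \lambda^\C(q(u,v))=u^2\lambda^\C-uv\lambda^\R
  -v^2\overline{\lambda^\C}.
\end{equation}
The element $s\in\SU(2)$ with first row $(u,v)$ \emph{rotates} $q$ to
$q(u,v)$. Since $q(u,v)(u',v')=q((u',v')s)$, rotations preserve
$\mu^{-1}(0)$. They commute with $\tH\times K$.

We call $q\in\mu^{-1}(0)$ \emph{generic} if, for all $i<j$,
\[
  \lambda_i^\C+\dots+\lambda_{j-1}^\C=0
  \quad\Longrightarrow\quad
  \lambda_i^\R+\dots+\lambda_{j-1}^\R=0 .
\]
This is the condition defining $Q^\circ$ in \cite{DKS3}. A non-zero
quadratic form has at most two zeros in $\PP^1$. So by
\eqref{eq:pencil} the rotation $q(u,v)$ is generic for all $[u:v]$
outside a finite set, which depends only on $(\lambda^\C,\lambda^\R)$.

By the Kempf--Ness theorem \cite{KN,Sch}, the inclusion of $\mu^{-1}(0)$
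in $\mu_\C^{-1}(0)$ induces a homeomorphism from $Q$ to the affine
quotient $\mu_\C^{-1}(0)\git H_\C$ with its classical topology. The
twistor space $\cZ_Q$ is the fibrewise quotient by $H_\C$ of the locus
\eqref{eq:complex} in the bundle $\cO(1)\otimes M$ over $\PP^1$ (see
\cite{HKLR}). As a topological space it is $Q\times\PP^1$, the point
$(q,[u:v])$ being represented by $q(u,v)$.

We shall use \eqref{eq:complex} in the following form, valid for spaces
$V_k$ of any dimensions. Put
$\kappa_k=-(\lambda_k^\C+\dots+\lambda_{n-1}^\C)$, so that $\kappa_n=0$,
and let $X_k=\alpha_{k-1}\beta_{k-1}+\kappa_k$. Then \eqref{eq:complex}
reads $X_k=\beta_k\alpha_k+\kappa_{k+1}$, whence
\begin{equation}\label{eq:commute}
  \alpha_kX_k=X_{k+1}\alpha_k,\qquad X_k\beta_k=\beta_kX_{k+1}.
\end{equation}
Write $X=X_n=\alpha_{n-1}\beta_{n-1}$, and let
$a_k=\alpha_{n-1}\cdots\alpha_k$ and $b_k=\beta_k\cdots\beta_{n-1}$,
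with $a_n=b_n=I$. As $\alpha_k\beta_k=X_{k+1}-\kappa_{k+1}$, we obtain
\begin{equation}\label{eq:paths}
  \begin{aligned}
    a_{k+1}\alpha_k&=a_k,&\qquad
    a_k\beta_k&=(X-\kappa_{k+1})a_{k+1},\\
    \beta_kb_{k+1}&=b_k,&
    \alpha_kb_k&=b_{k+1}(X-\kappa_{k+1}).
  \end{aligned}
\end{equation}
For $q\in\mu_\C^{-1}(0)$, the eigenvalues of $\alpha_k\beta_k$ are those
of $\beta_k\alpha_k$ and one further zero. By induction $X_k$ has
eigenvalues $\kappa_1,\dots,\kappa_k$, counted with multiplicity. In
particular \emph{$X$ is determined by $\lambda^\C$ and its trace-free
part $X^0$}.

\section{Maps to spaces of sections}
\label{sec:maps}

In this section we define the maps and state the theorems, whose proofs
are given in \S\ref{sec:proofs}. An $H_\C$-invariant homogeneous
polynomial $f$ of degree $d$ on $\mu_\C^{-1}(0)$ assigns to $q\in Q$ the
section $(u,v)\mapsto f(q(u,v))$ of $\cO(d)$, and this assignment is
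equivariant for rotations. Let $\phi$ be the map obtained in this way
from $(X^0,\lambda^\C)$, and $\sigma_j$ the map obtained from
$\wedge^ja_j\in\wedge^j\C^n$.

\begin{definition}[{\cite[Definition~4.7]{DKS3}}]
  The map $\sigma=(\phi,\sigma_1,\dots,\sigma_{n-1})$ takes $Q$ to
  \[
    \cR=H^0\Bigl(\PP^1,\ \cO(2)\otimes(\mathfrak k_\C\oplus
    \mathfrak t_\C)\oplus\bigoplus_{j=1}^{n-1}\cO(j(n-j))\otimes
    \wedge^j\C^n\Bigr).
  \]
  The map $\tilde\sigma$ sends $(q,p)\in\cZ_Q$ to the value of
  $\sigma(q)$ at $p$.
\end{definition}

Formula (4.5) of \cite{DKS3} has the opposite sign in the middle term of
\eqref{eq:pencil}. We use the sign which makes $\phi$ the moment map, as
intended there. The fibres of $\sigma$ are the same with either sign.

\begin{example}\label{ex:counter}
  Let $n=3$. For $|z|=1$ define $q_z$ by
  \[
    \alpha_1=\begin{pmatrix}0\\1\end{pmatrix},\qquad \beta_1=0,\qquad
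    \alpha_2=0,\qquad
    \beta_2=\begin{pmatrix}0&z&0\\0&0&0\end{pmatrix}.
  \]
  Since $\alpha_1\alpha_1^*+\beta_2\beta_2^*=I$, equations
  \eqref{eq:complex} and \eqref{eq:real} hold with $\lambda^\C=(0,0)$
  and $\lambda^\R=(-1,1)$. For the quiver $q_z(u,v)$ we have
  \begin{gather*}
    X=uv\,\beta_2^*\beta_2=uv\diag(0,1,0),\\
    a_1=uv\,\beta_2^*\alpha_1=0,\qquad
    \wedge^2a_2=v^2\,{\wedge^2}\beta_2^*=0 .
  \end{gather*}
  So $\sigma(q_z)$ does not depend on $z$. But the function
  $\det(\beta_2e_2,\alpha_1)$ is invariant under
  $H=\SU(1)\times\SU(2)$ and takes the value $z$ at $q_z$. The $q_z$ are
  therefore distinct points of $Q$, and $\sigma$ is not injective.
\end{example}

\begin{remark}
  The quivers $q_z$ lie in the hypertoric locus $Q_T$ of \cite{DKS3},
  so Lemmas 6.1 and 6.2 there also fail. The proof of the latter treats
  the centraliser of $\lambda=(\lambda^\C,\lambda^\R)$ as the Levi
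  subgroup of a \emph{standard} parabolic. This is not possible when, as
  here, $\lambda_1+\lambda_2=0$ and $\lambda_1\ne0$.
\end{remark}

The determinant which separates the $q_z$ uses both $\alpha$ and
$\beta$, and we now generalise it. Identify $\wedge^k\C^k$ with $\C$,
and let linear maps act on exterior powers in the usual way. Given
$q\in M$ and $S\subset\{1,\dots,n\}$, put $r_k=|S\cap\{1,\dots,k\}|$.
Define $w_k\in\wedge^{r_k}\C^k$ by $w_0=1$ and
\begin{equation}\label{eq:w}
  \begin{aligned}
    w_k&=\alpha_{k-1}w_{k-1}&&\text{if }k\notin S,\\
    w_k\wedge y&=w_{k-1}\wedge\beta_{k-1}y
    \quad\text{for all }y\in\wedge^{k-r_k}\C^k\quad&&\text{if }k\in S.
  \end{aligned}
\end{equation}
Set $w_S(q)=w_n$. The $k$th step adds one to the degree for each $i<k$
such that exactly one of $i,k$ lies in $S$. So $w_S$ is homogeneous of
degree $|S|(n-|S|)$. If $q$ is replaced by $gq$ then, by induction,
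$w_k$ is replaced by
$\bigl(\prod_{i\in S,\,i\leqslant k}t_i\bigr)g_kw_k$, with $t$ as in
\eqref{eq:torus}. Hence $w_S$ is $H_\C$-invariant, and it gives a
$K\times\SU(2)$-equivariant map
\[
  \sigma_S\colon Q\to
  H^0\bigl(\PP^1,\ \cO(|S|(n-|S|))\otimes\wedge^{|S|}\C^n\bigr).
\]
For $S=\{1,\dots,j\}$ we have $w_j=e_1\wedge\dots\wedge e_j$, so
$\sigma_S=\sigma_j$. For $t\in T$,
\begin{equation}\label{eq:weight}
  \phi(tq)=\phi(q),\qquad \sigma_S(tq)=\chi_S(t)\,\sigma_S(q),
\end{equation}
and we let $T$ act on the targets accordingly.

\begin{definition}
  Let $\cS$ be the set of proper subsets of $\{1,\dots,n\}$ which
  contain $1$. Put $\hat\sigma=(\phi,(\sigma_S)_{S\in\cS})$, and let
  $\hat\cR$ be the direct sum of the targets of these components.
\end{definition}

For a partition $\pi$ of the set $\{1,\dots,n\}$ into $|\pi|$ blocks,
let
\[
  T_\pi=\{t\in T:\chi_B(t)=1\text{ for every block $B$ of }\pi\}.
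\]
This is a torus of dimension $n-|\pi|$, and it determines $\pi$. Let
$\bar\pi$ be the partition into intervals obtained by cutting after each
$j$ for which $\{1,\dots,j\}$ is a union of blocks of $\pi$.

\begin{theorem}\label{thm:main}\leavevmode
  \begin{enumerate}
  \item The $K\times T\times\SU(2)$-equivariant map
    $\hat\sigma\colon Q\to\hat\cR$ is injective.
  \item The stabiliser in $T$ of any $q\in Q$ is $T_\pi$ for some
    partition $\pi=\pi(q)$, and the fibre of $\sigma$ through $q$ is
    $T_{\bar\pi}\,q\cong T_{\bar\pi}/T_\pi$. This torus has dimension
    $|\pi|-|\bar\pi|$, and is a point if and only if all the blocks of
    $\pi$ are intervals.
  \end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:twistor}
  The Zariski-open subset $U\subset\cZ_Q$ on which none of
  $\sigma_1,\dots,\sigma_{n-1}$ vanishes is dense, and $\tilde\sigma$ is
  injective on $U$.
\end{theorem}

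\section{Splitting a quiver}
\label{sec:split}

Here we show that a generic quiver is a direct sum of pieces which can
be written down from $X$ and $\lambda^\C$. Isomorphisms between quivers
with $V_n=\C^n$ are required to be the identity on $\C^n$. Thus the
isomorphism classes in $M$ are the $\tH_\C$-orbits.

Let $q\in\mu_\C^{-1}(0)$. Its \emph{core} is the quiver $C$ with
\[
  C_n=\C^n,\qquad C_k=(X-\kappa_{k+1})C_{k+1},
\]
in which $\alpha_k$ is the inclusion and $\beta_k=X-\kappa_{k+1}$. Here
$C_0=0$ by the Cayley--Hamilton theorem. In the core every $\alpha_k$ is
injective and every $\beta_k$ is surjective.

Suppose that $1\leqslant i<j\leqslant n$, that $\kappa_i=\kappa_j$, and
that $\kappa_k\ne\kappa_j$ for $i<k<j$. The \emph{string} $L_{ij}$ is
the quiver with $V_k=\C x_k$ for $i\leqslant k<j$, with all other spaces
zero, and with
\begin{equation}\label{eq:string}
  \beta_{k-1}x_k=x_{k-1},\qquad
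  \alpha_{k-1}x_{k-1}=(\kappa_j-\kappa_k)x_k
\end{equation}
for $i<k<j$. All the maps between its non-zero spaces are bijective.

\begin{lemma}\label{lem:filter}
  Every $q\in\mu_\C^{-1}(0)$ has a filtration by subquivers in which one
  successive quotient is isomorphic to the core and the others to
  strings. Up to isomorphism, the direct sum $\gr q$ of these quotients
  depends only on $X$ and $\lambda^\C$.
\end{lemma}

\begin{proof}
  Take a maximal chain among the subquivers whose $n$th space is $0$ or
  $\C^n$. Each successive quotient satisfies \eqref{eq:complex} with the
  same $\lambda^\C$.

  Exactly one quotient has $n$th space $\C^n$, and it has the same $X$
  as $q$. In this quotient $(\ker a_k)$ and $(\im b_k)$ are subquivers,
  by \eqref{eq:paths}, with $n$th spaces $0$ and $\C^n$. By maximality
  every $a_k$ is injective, and every $b_k$, hence every $\beta_k$, is
  surjective. The first line of \eqref{eq:paths} now says that the $a_k$
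  form an isomorphism onto the core.

  Any other quotient is simple and has $V_n=0$. Let $V_{j-1}$ be its
  last non-zero space, so that $X_{j-1}=\kappa_j$. Choose a non-zero
  $x_{j-1}\in V_{j-1}$ and put $x_{k-1}=\beta_{k-1}x_k$ for
  $1\leqslant k<j$. By \eqref{eq:commute} we have $X_kx_k=\kappa_jx_k$,
  so \eqref{eq:string} holds for $1\leqslant k<j$. The $x_k$ therefore
  span a subquiver, which must be the whole quotient. Let $i$ be least
  with $x_i\ne0$. Taking $k=i$ in \eqref{eq:string} gives
  $\kappa_i=\kappa_j$. If $\kappa_k=\kappa_j$ with $i<k<j$, then
  $x_i,\dots,x_{k-1}$ would span a proper subquiver. So the quotient is
  $L_{ij}$.

  A string $L_{ij}$ is determined by $j$, so the dimension vectors of
  the strings are linearly independent. Their multiplicities are thus
  determined by the numbers $k-\dim C_k$.
\end{proof}

\begin{lemma}\label{lem:trace}
  Let $q,q'\in\mu^{-1}(0)$.
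  \begin{enumerate}
  \item If $q$ is generic then it is an orthogonal direct sum of
    subquivers isomorphic to its core and to strings, and
    $q\cong\gr q$.
  \item If $q\cong q'$ and they have the same $\lambda^\R$, then
    $q'\in\tH q$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  View $\alpha$ and $\beta$ as endomorphisms of $V=\bigoplus V_k$. The
  left side of \eqref{eq:real} is the restriction of
  $[\alpha,\alpha^*]+[\beta,\beta^*]$ to $V_k$. Let $h=(h_k)$ be a
  family of hermitian endomorphisms of the $V_k$ with $h_n=0$. In each
  $V_k$ choose an orthonormal basis of eigenvectors $x$, with
  eigenvalues $h(x)$. Let $\alpha_{xy}$ and $\beta_{xy}$ be the
  coefficients of $x$ in $\alpha y$ and $\beta y$, and put
  $m_{xy}=|\alpha_{xy}|^2+|\beta_{xy}|^2$. Multiplying \eqref{eq:real}
  by $h_k$, taking traces and summing gives
  \begin{equation}\label{eq:trace}
    \sum_{k<n}\lambda_k^\R\tr h_k
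    =\sum_{x,y}\bigl(h(x)-h(y)\bigr)m_{xy}.
  \end{equation}

  (i) Let $0=F^0\subset F^1\subset\cdots$ be the filtration of
  Lemma~\ref{lem:filter}, with core $F^c/F^{c-1}$. Let $G^l$ be the
  orthogonal complement of $F^{l-1}$ in $F^l$, and let $h$ act on $G^l$
  as $l-c$. A string $L_{ij}$ contributes to the left side of
  \eqref{eq:trace} a multiple of $\lambda_i^\R+\dots+\lambda_{j-1}^\R$.
  This is zero, because $\kappa_i=\kappa_j$ and $q$ is generic. No term
  on the right is positive, since the $F^l$ are subquivers. Hence
  $m_{xy}=0$ whenever $h(x)\ne h(y)$, and each $G^l$ is a subquiver.

  (ii) By polar decomposition we may assume, after moving $q'$ by $\tH$,
  that $q'=e^hq$ with $h$ hermitian and $h_n=0$. The $(x,y)$ entries of
  $q'$ are those of $q$ multiplied by $e^{h(x)-h(y)}$. Subtracting
  \eqref{eq:trace} for $q$ from \eqref{eq:trace} for $q'$ gives
  \[
    0=\sum_{x,y}\bigl(h(x)-h(y)\bigr)
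    \bigl(e^{2(h(x)-h(y))}-1\bigr)m_{xy}.
  \]
  No term is negative. So again $m_{xy}=0$ whenever $h(x)\ne h(y)$, and
  $q'=q$.
\end{proof}

\section{Fibres and injectivity}
\label{sec:proofs}

We now prove Theorems~\ref{thm:main} and~\ref{thm:twistor}. The first
will follow at once from a description of the fibres of $\phi$ and the
zeros of the $\sigma_S$.

\begin{proposition}\label{prop:key}
  Let $q\in Q$. The fibre of $\phi$ through $q$ is the orbit $Tq$. The
  stabiliser of $q$ in $T$ is $T_\pi$ for a partition $\pi$, and
  $\sigma_S(q)\ne0$ if and only if $S$ is a union of blocks of $\pi$.
\end{proposition}

\begin{proof}
  The assertions are unaffected by rotation, so we may assume that $q$
  is generic. If $\phi(q')=\phi(q)$ then $q'$ has the same
  $\lambda^\C$, $\lambda^\R$ and $X$ as $q$, and in particular is
  generic. Lemmas~\ref{lem:filter} and~\ref{lem:trace} give
  $q'\cong\gr q'\cong\gr q\cong q$, and then $q'\in\tH q$. With
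  \eqref{eq:weight} this proves the first assertion.

  Decompose $q$ as in Lemma~\ref{lem:trace}(i). Join $i$ to $j$ whenever
  $L_{ij}$ is a summand, and let $\pi$ be the partition of
  $\{1,\dots,n\}$ into the connected components of this graph.
  Multiplication by $z\in S^1$ on one summand $L_{ij}$ is an element of
  $\tH$ fixing $q$. Its image in $T$ has $t_i=z^{-1}$, $t_j=z$ and all
  other entries $1$. These circles generate $T_\pi$, which therefore
  fixes $q$. If $\sigma_S(q)\ne0$ then, by \eqref{eq:weight}, $\chi_S$
  is trivial on these circles, so $S$ is a union of blocks.

  Conversely, let $S$ be a union of blocks. Define subspaces
  $W_k\subset V_k$ by $W_0=0$, by $W_k=\alpha_{k-1}W_{k-1}$ for
  $k\notin S$, and by $W_k=\beta_{k-1}^{-1}(W_{k-1})$ for $k\in S$. We
  claim that
  \begin{equation}\label{eq:transverse}
    \begin{aligned}
      W_{k-1}\cap\ker\alpha_{k-1}&=0&&\text{if }k\notin S,\\
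      W_{k-1}+\im\beta_{k-1}&=V_{k-1}\quad&&\text{if }k\in S.
    \end{aligned}
  \end{equation}
  The construction respects direct sums, so we may check this on each
  summand. It holds on the core, where the $\alpha_k$ are injective and
  the $\beta_k$ surjective. On $L_{ij}$ the only case in question is
  $k=j$, since otherwise either $V_{k-1}=0$ or the maps are bijective.
  Now $W_i$, and hence $W_{j-1}$, is the whole line if $i\in S$ and is
  zero if $i\notin S$. As $i\in S$ if and only if $j\in S$, the claim
  follows.

  We deduce by induction that the vector $w_k$ of \eqref{eq:w} spans the
  top exterior power of $W_k$. For $k\notin S$ this is immediate from
  \eqref{eq:transverse}. For $k\in S$, the form
  $y\mapsto w_{k-1}\wedge\beta_{k-1}y$ is the pull-back of a volume form
  under the surjection $V_k\to V_{k-1}/W_{k-1}$, whose kernel is $W_k$.
  It is therefore the wedge product with a generator of the top exterior
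  power of $W_k$. Thus $w_S(q)\ne0$, and so $\sigma_S(q)\ne0$.

  Taking $S$ to be each block in turn, we see from \eqref{eq:weight}
  that the stabiliser of $q$ is contained in $T_\pi$, and so equals it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:key} and \eqref{eq:weight}, the fibre of
  $\hat\sigma$ through $q$ consists of the points $tq$ such that
  $\chi_S(t)=1$ for every $S\in\cS$ which is a union of blocks of $\pi$.
  If a block $B$ is not the whole of $\{1,\dots,n\}$, then $B$ or its
  complement lies in $\cS$. As $t_1\cdots t_n=1$, it follows that
  $\chi_B(t)=1$ for every block. So $t\in T_\pi$ and $tq=q$, which
  proves~(i).

  For $\sigma$ the same description applies with only the sets
  $S=\{1,\dots,j\}$. The resulting conditions on $t$ define
  $T_{\bar\pi}$, which proves~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twistor}]
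  The map $\tilde\sigma$ covers the identity of $\PP^1$ and is
  equivariant for rotations, so it is enough to prove injectivity over
  $[1:0]$. Suppose that $q$ and $q'$ have the same $X^0$ and
  $\lambda^\C$, hence the same $X$, and that
  $\wedge^ka_k=\wedge^ka'_k\ne0$ for all $k$. Then $a_k$ and $a'_k$ are
  injective with the same image, and $a_k=a'_kg_k$ with
  $g_k\in\SL(k,\C)$ and $g_n=1$. Thus $gq$ and $q'$ have the same
  injective maps $a_k$. By the first line of \eqref{eq:paths} these
  maps, with $X$ and $\lambda^\C$, determine $\alpha$ and $\beta$. So
  $q'=gq$ with $g\in H_\C$, and $q=q'$ in $Q$.

  For density, let $q$ be generic. As $X$ has eigenvalues
  $\kappa_1,\dots,\kappa_n$, there is a complete flag $(E_k)$ in $\C^n$
  with $(X-\kappa_{k+1})E_{k+1}\subset E_k$. Take the inclusions for
  $\alpha_k$ and the maps $X-\kappa_{k+1}$ for $\beta_k$. After
  identifying $E_k$ with $\C^k$ for $k<n$, we obtain a quiver
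  $q'\in\mu_\C^{-1}(0)$ with the same $X$ and $\lambda^\C$ as $q$. Hence
  $\gr q'\cong\gr q\cong q$.

  Define $h$ from the filtration of $q'$ as in the proof of
  Lemma~\ref{lem:trace}(i). As $r\to+\infty$ the entries of $e^{rh}q'$
  between different spaces $G^l$ tend to zero, and the others are
  constant. The limit is isomorphic to $\gr q'$, so $q$ lies in the
  closure of $\tH_\C q'$. On this orbit all the $\alpha_k$ are
  injective, and therefore $(q,[1:0])\in\overline U$. By rotation,
  $\overline U$ contains all but finitely many points of
  $\{q\}\times\PP^1$ for every $q\in Q$. So $\overline U=\cZ_Q$.
\end{proof}

\begin{remark}
  The space $Q$ is a cone with compact link. The components of
  $\hat\sigma$ are homogeneous of positive degrees, and by injectivity
  they vanish together only at the vertex. So $\hat\sigma$ is proper,
  and is a homeomorphism onto a closed subset of $\hat\cR$.
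\end{remark}

\section{The size of the target}
\label{sec:sharp}

We finish by showing that the failure of $\sigma$ cannot be repaired
inside $\cR$. The representation $\cR$ has $n-1$ non-trivial
$T$-weights, and $\hat\cR$ has $2^{n-1}-1$.

\begin{proposition}\label{prop:sharp}
  Every partition of $\{1,\dots,n\}$ equals $\pi(q)$ for some $q\in Q$.
  A finite-dimensional complex representation of $T$ which receives an
  injective $T$-equivariant map from $Q$ has at least $2^{n-1}-1$
  distinct non-trivial weights. In particular, for $n\geqslant3$ neither
  $\sigma$ nor any other $T$-equivariant map $Q\to\cR$ is injective.
\end{proposition}

\begin{proof}
  Given $\pi$, choose $\kappa_1,\dots,\kappa_n$ with $\kappa_n=0$ such
  that $\kappa_i=\kappa_j$ exactly when $i$ and $j$ lie in the same
  block. Choose $z_{ik}$ with $z_{ik}^2=\kappa_i-\kappa_k$, and define
  $q\in M$ by
  \[
    \alpha_{k-1}e_i=z_{ik}e_i,\quad \beta_{k-1}e_i=z_{ik}e_i
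    \quad(i<k),\qquad \beta_{k-1}e_k=0 .
  \]
  (These are among the hypertoric quivers of \cite{DKS2}.) Equations
  \eqref{eq:complex} and \eqref{eq:real} hold with
  $\lambda_k^\C=\kappa_{k+1}-\kappa_k$ and $\lambda^\R=0$, so $q$ is
  generic. Any string $L_{ij}$ has $\kappa_i=\kappa_j$, so
  $T_{\pi(q)}\subset T_\pi$. If $i<j$ lie in the same block then
  $z_{ij}=0$, so $q$ is fixed when the vectors $e_i\in\C^k$,
  $i\leqslant k<j$, are multiplied by a common scalar in $S^1$. The
  resulting circles in $T$ generate $T_\pi$. Hence $\pi(q)=\pi$.

  Now let $f$ be injective and equivariant, and let $S\in\cS$. Choose
  $q$ whose blocks are $S$ and its complement. Then $f(q)$, like $q$,
  has stabiliser $\ker\chi_S$, a subtorus of codimension one. So $f(q)$
  has a non-zero component whose weight is non-trivial on $T$ and
  trivial on $\ker\chi_S$. The identity component of the kernel of this
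  weight is $\ker\chi_S$, which determines $S\in\cS$. Distinct sets $S$
  thus give distinct weights.
\end{proof}

\begin{example}
  For $n=2$ we have $\hat\sigma=\sigma$, so $\sigma$ is injective. For
  $n=3$ the only partition with a block that is not an interval is
  $\{\{1,3\},\{2\}\}$. The fibres of $\sigma$ through points with this
  partition are circles, and all other non-empty fibres are points. The
  one additional component of $\hat\sigma$ is $\sigma_{\{1,3\}}$. Under
  $\wedge^2\C^3\cong(\C^3)^*$ it comes from the linear form
  $y\mapsto\det(\alpha_1,\beta_2y)$, which is what separated the points
  of Example~\ref{ex:counter}.
\end{example}

\end{document}
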